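# Choosability of $K_{s,t}$-minor-free graphs and the threshold for Woodall's conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f(s,t)$ be the largest list chromatic number of a graph with no $K_{s,t}$ minor, where $s\le t$. Woodall conjectured that $f(s,t)=s+t-1$. Steiner disproved this by showing that $f(s,t)\ge(1-o(1))(2s+t)$ when $t=O(s)$. We prove that $f(s,t)\ge 2s+t-o(s)$ whenever $\log t=o(s)$. For $t\ge Cs\log(s+1)$ we prove a matching upper bound, including the asymptotic value of the error term. We also show that, for large $s$, Woodall's conjecture is false whenever $s\le t\le(3/2)^s$ and true whenever $t\ge\sqrt s\,(3/2)^s$.

## 1. Introduction

Graphs are finite and simple, $1\le s\le t$ are integers, and logarithms are natural. The clique $K_{s+t-1}$ shows that $f(s,t)\ge s+t-1$. Woodall [17] conjectured that equality holds. He and, independently, Seymour also made the corresponding conjecture for the ordinary chromatic number.

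### Previous results

Steiner [16] proved that
$$f(s,t)>(1-\varepsilon)(2s+t)\qquad\text{for } N(\varepsilon,K)\le s\le t\le Ks.$$
Fischer and Steiner [5] extended this to every sufficiently large excluded minor $H$, with the bound $(1-\varepsilon)(|V(H)|+\kappa(H))$, where $\kappa$ denotes connectivity. For $K_{s,t}$, both statements give nothing beyond the trivial bound once $t\ge s/\varepsilon$.

The density theorems of Kostochka and Prince [9, 10] give two upper bounds:

- $f(s,t)\le 3s+t+1$ for $t\ge t_1(s)$, where $t_1(s)=\exp(O(s\log^2s))$;
- $f(s,t)\le\lceil t+8s\log_2s\rceil$ when $t/\log_2t\ge1000s$.

The linear list Hadwiger theorem of OpenAI [13], with the constant of Postle and Wood [14], gives $f(s,t)\le219(s+t-1)$ in general. Woodall's conjecture was known for $s\le2$ and for $K_{3,3}$ and $K_{3,4}$; see [16]. Kostochka [8] proved the ordinary colouring conjecture for $t\ge t_0(s)$, where $t_0(s)=O(s^3\log^3s)$.

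Steiner [16] asked whether $f(s,t)\le2s+t$ always holds, and whether Woodall's conjecture is true for fixed $s$ and large $t$.

### New results

Throughout, $C$ is a sufficiently large absolute constant. Our first theorem extends Steiner's bound from linear to subexponential $t$, with an error that is small compared with $s$ alone.

**Theorem 1.** *Let $2\le s\le t$ and $R=s/\log t$.*

*(a) If $R$ exceeds an absolute constant, then*
$$f(s,t)\ge 2s+t-s\,\frac{\log\log R+3}{\log R}.$$

*(b) Uniformly for $t\ge Cs\log(s+1)$, as $R\to\infty$,*
$$f(s,t)=2s+t-(1+o(1))\,s\,\frac{\log\log R}{\log R}.$$

The next theorem answers Steiner's question about fixed $s$. It locates the threshold to within a factor of $\sqrt s$.

**Theorem 2.** *For every $s$, we have $f(s,t)=s+t-1$ for all sufficiently large $t$. For all sufficiently large $s$,*
$$f(s,t)\ge s+t\quad\text{if } s\le t\le(3/2)^s,\qquad\quad f(s,t)=s+t-1\quad\text{if } t\ge\sqrt s\,(3/2)^s.$$

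We also answer his question about $2s+t$ for $t\ge Cs\log(s+1)$, and improve Kostochka's range.

**Theorem 3.** *If $t\ge Cs\log(s+1)$, then every $K_{s,t}$-minor-free graph is $(2s+t-2)$-choosable and $(s+t-1)$-colourable.*

Finally, we describe the transition from $2s+t$ to $s+t$. Throughout the paper, put $b=s-1$. For $1\le q\le b$, fix an *equitable* partition of a $b$-set into $q$ parts, meaning that the part sizes $b_1,\dots,b_q$ differ by at most one. Let
$$\varphi(q,d)=\binom bd^{-1}[z^d]\prod_{i=1}^q\big((1+z)^{b_i}-1\big)$$
be the probability that a uniformly random $d$-subset meets every part. Define
$$g(s,t)=\max\{d-q:\ 1\le q\le d\le b,\ \varphi(q,d)\le1/t\},$$
with $g(s,t)=0$ if there is no such pair.

**Theorem 4.** *Fix $\eta>0$. If $s$ is sufficiently large and $t\ge e^{\eta s}$, then*
$$f(s,t)=s+t+g(s,t)+O_\eta(\log s).$$
*Moreover, $g(s,t)\le(1-\gamma)s$ for some $\gamma=\gamma(\eta)>0$.*

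Thus, as $s\to\infty$, the bound $f(s,t)\ge2s+t-o(s)$ holds if and only if $\log t=o(s)$. Theorems 1 and 4 together determine $f(s,t)$ to within $o(s)$ for all $t\ge Cs\log(s+1)$. For smaller $t$ we prove only the lower bound. In particular, for $t=O(s)$ our leading term is the same as Steiner's, and we do not decide whether it is optimal.

### Conventions

A vertex set is *connected* if it induces a connected graph. Two sets are *adjacent* if an edge joins them. A vertex is *universal* if it is adjacent to all other vertices.

A *model* of $K_{s,t}$ consists of disjoint nonempty connected *branch sets*, split into *sides* $\mathcal Z_1,\mathcal Z_2$ of sizes $s,t$, such that sets on opposite sides are adjacent.

For a binomial variable $X$ with mean at most $\mu$, we use the standard bounds
$$\Pr(X\ge2\mu)\le e^{-\mu/3},\qquad \Pr(X\ge x)\le(e\mu/x)^x,\qquad \Pr(X\le\mathbb EX/2)\le e^{-\mathbb EX/8}.$$

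## 2. The lower bound for subexponential $t$

The first lemma is the pasting argument of Barát, Joret and Wood [1] and Steiner [16].

**Lemma 5.** *Let $H$ be a $K_{s,t}$-minor-free graph whose vertex set is partitioned into cliques $A$ and $B$, with $|A|\ge2$ and $|B|=s-1$. If every vertex of $A$ has at least $d$ neighbours in $B$, then $f(s,t)\ge|A|+d$.*

*Proof.* We may assume that $d$ is a nonnegative integer. Fix a set $P$ of $|A|-1$ colours. Give the vertices of $B$ lists of size $|A|+d-1$ that are disjoint from each other and from $P$.

For each colouring $\psi$ of $B$ from these lists, take a copy of $H$, and identify all the copies along $B$. Gluing $K_{s,t}$-minor-free graphs along a clique of size less than $s$ creates no $K_{s,t}$ minor [16, Lemma 4].

In the copy indexed by $\psi$, give $v\in A$ the list $P\cup\psi(N(v)\cap B)$, which has size at least $|A|+d-1$. A colouring extending $\psi$ would have to colour this copy of the clique $A$ from $P$. This is impossible. ∎

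We apply the lemma with
$$|A|=s+t-q,\qquad |B|=s-1,\qquad 1\le q\le s-1. \tag{1}$$
Consider a model of $K_{s,t}$ in such a graph. Let $p_i$ be the number of members of $\mathcal Z_i$ contained in $B$, and call $|Z|-1$ the *excess* of a branch set $Z$. Then:

- **(M1)** $p_1+p_2\ge q$, and the branch sets contained in $A$ have total excess at most $p_1+p_2-q$. Indeed, exactly $s+t-p_1-p_2$ branch sets meet $A$.
- **(M2)** At most $|A|+|B|-(s+t)=s-1-q$ branch sets are not singletons. Hence each side has more than $q$ singletons.
- **(M3)** More than $p_i$ members of $\mathcal Z_{3-i}$ are contained in $A$, because at most $s-1-p_i$ of them meet $B$.

**Proof of Theorem 1(a).** Put
$$\Lambda=\log R,\qquad \ell=\lfloor\Lambda/\log\Lambda\rfloor-4,\qquad m=\lceil s/\Lambda^2\rceil,\qquad q=\lceil s/\ell\rceil+2m.$$
Since $s\ge R\log2$, we have $q=s(\log\Lambda+o(1))/\Lambda$ as $R\to\infty$. For large $R$, we also have $4m\le q\le s-1$ and $64\le\ell\le\Lambda$.

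Take cliques $A,B$ as in (1). Make each pair in $A\times B$ a non-edge with probability $1/\Lambda$, independently, and an edge otherwise. We claim that with positive probability both of the following hold.

1. Every vertex of $A$ has at most $2s/\Lambda$ non-neighbours in $B$.
2. There are no disjoint nonempty sets $X_1,\dots,X_m\subseteq A$ and $Y_1,\dots,Y_m\subseteq B$ such that, for all $i,j$, the sets $X_i,Y_j$ are adjacent and $|X_i||Y_j|\le\ell$.

Property 1 fails with probability at most $2te^{-s/(3\Lambda)}=2t^{1-R/(3\Lambda)}=o(1)$.

For property 2, there are at most $(2t)^{2\ell m}\le t^{4\Lambda m}$ choices of sets. For each choice, the $m^2$ pairs are independently nonadjacent, each with probability at least $\Lambda^{-\ell}\ge\Lambda^4/R$. So all pairs are adjacent with probability at most
$$\exp(-m^2\Lambda^4/R)\le t^{-\Lambda^2m}.$$
A union bound proves the claim.

Fix a graph with both properties, and suppose that it contains a model of $K_{s,t}$. Let $p=\max(p_1,p_2)$.

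First suppose that $p\ge8q$. One side has $p$ sets contained in $B$, and at least $p/2$ of them have size at most $2s/p\le\ell/4$. By (M3) and (M1), the other side has more than $p$ sets contained in $A$, with total excess less than $2p$. At least $p/2$ of these have size at most $4$. Since $p/2\ge m$, this contradicts property 2.

Hence $p<8q$, and the branch sets contained in $A$ have total excess less than $16q$. Suppose that one side has at least $q/2$ singletons in $B$. By (M3), the other side has more than $q/2$ sets contained in $A$. At least $q/4\ge m$ of these have size at most $64$. This again contradicts property 2.

By (M2), each side therefore has at least $q/2\ge m$ singletons in $A$. By property 2, each side has fewer than $m$ sets of size at most $\ell$ contained in $B$. Consequently $p_1+p_2<2m+s/\ell\le q$, contradicting (M1).

The graph is thus $K_{s,t}$-minor-free, and Lemma 5 gives
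$$f(s,t)\ge(s+t-q)+\Big(s-1-\frac{2s}\Lambda\Big)=2s+t-s\,\frac{\log\Lambda+2+o(1)}{\Lambda}.\qquad∎$$

## 3. The structure of graphs with minimum degree at least $t$

In this section, $\varepsilon=1/100$ and $t\ge Cs\log(s+1)$. By taking $C$ large, we make $t$ as large as we wish and $(s\log t)/t$ as small as we wish. Constants hidden in $O(\cdot)$ do not depend on $C$. Our goal is the following.

**Proposition 6.** *Let $G$ be a nonempty $K_{s,t}$-minor-free graph of minimum degree at least $t$. There are disjoint sets $A,B\subseteq V(G)$ such that*
$$0<|A|<(1+\varepsilon)t,\qquad |B|\le s-1,\qquad N(A)\subseteq B,$$
*and the following holds. If $G^+$ is obtained from $G$ by making $B$ a clique, then both $G^+[A\cup B]$ and $G^+-A$ are minors of $G$.*

Here $N(A)$ is the set of vertices outside $A$ with a neighbour in $A$. We use four published results. The *density* of a graph is its number of edges divided by its number of vertices.

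- **(T1)** (Mader; see [4, Theorem 1.4.3].) For an integer $k\ge1$, a graph of average degree $d\ge4k$ has a $k$-connected subgraph of average degree greater than $d-2k$.
- **(T2)** (Bollobás and Thomason [3].) In a $22k$-connected graph, any $k$ disjoint pairs of vertices can be joined by $k$ disjoint paths.
- **(T3)** (Kühn and Osthus [11].) If $t$ is sufficiently large and $(s\log t)/t$ is sufficiently small, then every graph of average degree at least $2t$ has a $K_{s,t}$ minor.
- **(T4)** (Norin, Postle and Song [12, Theorem 2.4], with $\delta=1$.) There is a constant $C_0$ with the following property. A graph of density $a\ge C_0$ with no minor of density at least $D$ has a subgraph with at most $C_0D^3/a^2$ vertices and density at least $a^2/(C_0D)$.

Apply (T3), then (T4) with $D=t$, and then (T1). This gives an absolute constant $c\in(0,\varepsilon)$ for which the following holds.

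**(T5)** *Every nonempty $K_{s,t}$-minor-free graph of minimum degree at least $\varepsilon t/2$ has a $\lceil ct\rceil$-connected subgraph on at most $t/c$ vertices.*

Put $\kappa=\lceil c\varepsilon t/4\rceil$. A *piece* is a vertex set $X$ with $ct\le|X|\le t/c$ that induces a $\kappa$-connected graph.

The next two lemmas follow the familiar strategy of finding small connected dominating sets in dense subgraphs and linking them; compare [9, 11]. The rerouting step is as in [12].

**Lemma 7.** *There is an absolute constant $M$ with the following property. Let $X$ be a piece, let $Z\subseteq X$, and let $R_1,\dots,R_r$ be disjoint, possibly empty, subsets of $Z$ of size at most $2$. Suppose that $|Z|+rM\log t\le\kappa/2$. Then there are disjoint connected sets $D_1,\dots,D_r\subseteq X$ such that $D_i\cap Z=R_i$, $|D_i|\le M\log t$, and every vertex of $X$ has a neighbour in every $D_i$.*

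*Proof.* Given $D_1,\dots,D_{i-1}$, let
$$W=X\setminus\big((Z\setminus R_i)\cup D_1\cup\dots\cup D_{i-1}\big).$$
At most $\kappa/2$ vertices have been removed. So $W$ is connected, and every vertex of $X$ has at least $\kappa/2\ge(c^2\varepsilon/8)|W|$ neighbours in $W$. By averaging, we can greedily choose $O(\log t)$ vertices of $W$ so that every vertex of $X$ has a chosen neighbour. Add $R_i$ to the chosen set.

This set dominates $W$. If it is disconnected, a shortest path within $W$ between two of its components therefore has at most two internal vertices. Adding such paths makes the set connected and at most triples its size. Let $D_i$ be the result. ∎

In every application, $r=O(s)$ and $|Z|=O(s\log t)$, so the numerical hypothesis holds for large $C$. Note that the sets $D_i$ are pairwise adjacent.

**Lemma 8.** *Every $\lceil\varepsilon t\rceil$-connected $K_{s,t}$-minor-free graph $G$ has fewer than $(1+\varepsilon)t$ vertices.*

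*Proof.* Suppose not. We first build a family of disjoint pieces whose union $U$ has size at least $(1+\varepsilon)t$, starting from the empty family.

While $|U|<(1+\varepsilon)t$, there are at most $2/c$ pieces. If a vertex outside $U$ has at least $\kappa$ neighbours in one piece, add it to that piece; the result is still a piece. Otherwise, the nonempty graph $G-U$ has minimum degree at least
$$\varepsilon t-(2/c)(\kappa-1)\ge\varepsilon t/2,$$
and (T5) supplies a new piece. The process ends with pieces $X_1,\dots,X_m$, where $m\le2/c+1$.

By (T2), there are disjoint paths $Q_{ij}$, for $1\le i<m$ and $1\le j\le s$, such that $Q_{ij}$ has one end in $X_i$ and the other in $X_{i+1}$.

We now reroute these paths in $X_1,\dots,X_m$ in turn. For each path meeting $X_h$, take its first and last vertices in $X_h$ as one of the sets $R_i$ in Lemma 7, and let $Z$ be the union of these sets. Replace the segment between those vertices by a path in the corresponding set $D_i$. The paths keep their ends and remain disjoint, and no vertex outside $X_h$ is added. After all $m$ steps, the paths use $O(s\log t)$ vertices of each piece.

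Apply Lemma 7 once more in each $X_i$. Let $Z$ be the set of its vertices on the paths, and let $R_j$ consist of the ends in $X_i$ of whichever of $Q_{i-1,j}$ and $Q_{ij}$ exist. Call the resulting sets $D_{ij}$. The $s$ sets
$$S_j=\bigcup_iD_{ij}\cup\bigcup_iV(Q_{ij})$$
are disjoint and connected. At least $(1+\varepsilon)t-O(s\log t)\ge t$ vertices of $U$ lie outside them, and each such vertex has a neighbour in every $S_j$. This gives a $K_{s,t}$ minor, a contradiction. ∎

**Proof of Proposition 6.** For disjoint sets $A,B$, let $T(A,B)$ be obtained from $G[A\cup B]$ by making $B$ a clique. Call $(A,B)$ *admissible* if $A\ne\emptyset$, $N(A)\subseteq B$, $|B|\le s-1$, and $T(A,B)$ is a minor of $G$. The pair $(V(G),\emptyset)$ is admissible. Choose an admissible pair with $|A\cup B|$ minimum, and put $T=T(A,B)$.

A *block* is a set $X\subseteq A$ with $|X|\ge2t/3$ such that $G[X]$ is $\lceil\varepsilon t\rceil$-connected. By Lemma 8, a block has fewer than $(1+\varepsilon)t$ vertices, so it is a piece. By (T1), every nonempty induced subgraph of $G[A]$ of minimum degree at least $0.9t$ contains a block.

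*Step 1: $A$ is a block.* The graph $G[A]$ has minimum degree at least $t-s$, so it contains a maximal block $X$. Suppose that $X\ne A$. By maximality, each vertex of $A\setminus X$ has fewer than $\varepsilon t$ neighbours in $X$. Thus $G[A\setminus X]$ has minimum degree at least $0.9t$ and contains a block $Y$. From now on, $X$ and $Y$ play symmetric roles.

Suppose that $T$ has $s$ disjoint $X$–$Y$ paths. As usual, these meet $X\cup Y$ only at their ends. Apply Lemma 7 in $X$ and in $Y$, with the ends as singleton sets $R_i$. Joining the resulting sets along the paths gives $s$ disjoint connected sets. They have at least $4t/3-O(s\log t)\ge t$ common neighbours outside their union, which gives a $K_{s,t}$ minor.

By Menger's theorem, there is therefore a set $S$ with $|S|\le s-1$ separating $X$ from $Y$ in $T$, together with $|S|$ disjoint $X$–$Y$ paths, each containing exactly one vertex of $S$. The sets $X\setminus S$ and $Y\setminus S$ are nonempty and connected, and lie in different components of $T-S$. Since $B$ is a clique in $T$, one of these two components avoids $B$. By symmetry, assume that it is the one containing $X\setminus S$, and call its vertex set $A_1$. Then $A_1\subseteq A$ and $N_G(A_1)\subseteq S$.

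The portions of the paths from $S$ to $Y$ avoid $A_1$. Apply Lemma 7 in $Y$, with their ends as singleton sets $R_i$. Contract each portion, together with its set $D_i$, onto its vertex of $S$. This makes $S$ a clique, so $T(A_1,S)$ is a minor of $T$ and hence of $G$. Thus $(A_1,S)$ is admissible. But $A_1\cup S$ is a subset of $A\cup B$ that avoids $Y\setminus S$, contradicting minimality.

*Step 2: $G$ has a matching of $B$ into $A$.* Otherwise, by Hall's theorem, there is a minimal set $B_0\subseteq B$ for which $A_0=N(B_0)\cap A$ is smaller than $B_0$. Fix $x\in B_0$. By minimality, $B_0\setminus\{x\}$ has a matching onto $A_0$. Contracting this matching in $T$ and deleting $x$ shows that
$$\big(A\setminus A_0,\ (B\setminus B_0)\cup A_0\big)$$
is admissible. Here $A\setminus A_0\ne\emptyset$ because $|A|\ge2t/3>s$. This again contradicts the choice of $(A,B)$.

Finally, apply Lemma 7 in $A$, with the vertices matched to $B$ as singleton sets $R_i$. Contracting each $D_i$ onto the corresponding vertex of $B$ shows that $G^+-A$ is a minor of $G$. ∎

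## 4. Universal vertices in list-critical graphs

Gallai [6] showed that a colour-critical graph whose order is close to its chromatic number has many universal vertices. We need a version for lists of unequal sizes. The first step of the proof is the standard "small pot" argument of Kierstead [7] and Reed and Sudakov [15].

**Lemma 9.** *Let $\sigma\ge1$ be an integer, let $H$ have $n\ge14\sigma$ vertices, and let $|L(v)|\ge n-\sigma$ for every vertex $v$. Suppose that $H$ is not $L$-colourable but every proper induced subgraph is. Then $H$ has at least $n-6\sigma$ universal vertices.*

*Proof.* Write $V=V(H)$ and $L(X)=\bigcup_{v\in X}L(v)$.

*There are few colours.* By Hall's theorem, some set $X$ satisfies $|L(X)|<|X|$. Choose a maximal such set. Then $|L(Y)\setminus L(X)|\ge|Y|$ for all $Y\subseteq V\setminus X$, so $V\setminus X$ can be given distinct colours outside $L(X)$. If $X\ne V$, we can also colour $H[X]$, a contradiction. Hence $|L(V)|<n$, and each list omits fewer than $\sigma$ colours of $L(V)$.

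Call a colour of $L(V)$ *rare* if at least $n/2$ lists omit it. By double counting, there are fewer than $2\sigma$ rare colours.

*There is a large clique.* Suppose that $H$ has $\sigma$ disjoint non-edges. Any two lists share at least $n-2\sigma\ge\sigma$ colours, so we can give each of these pairs its own colour. The other $n-2\sigma$ vertices each retain at least $n-2\sigma$ unused colours and can be coloured greedily, a contradiction. So the vertex set $W$ of a maximal family of disjoint non-edges satisfies $|W|<2\sigma$, and $Q=V\setminus W$ is a clique.

*An auxiliary matching.* Form a bipartite graph with $Q$ on one side, and with $W$ and the rare colours on the other. Join $v\in Q$ to its non-neighbours in $W$ and to the rare colours in $L(v)$. By König's theorem, this graph has a vertex cover $K$ and a matching of the same size, which is at most $4\sigma$. Every element of $K$ lies on a matching edge whose other end is outside $K$.

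Put $I=Q\setminus K$ and $S=K\cap W$. Then:

- $|I|\ge n-6\sigma$;
- the elements $x\in K\setminus Q$ have distinct matching partners $x^*\in I$;
- if $v\in I$, then all non-neighbours of $v$ lie in $S$, and all rare colours of $L(v)$ lie in $K$.

It suffices to show that $S=\emptyset$.

*Recolouring.* Suppose that $S\neq\emptyset$, and take an $L$-colouring of $H-S$. Let $D$ be the set of colours used on $I$. The vertices of $I$ are universal in $H-S$, so each colour of $D$ is used exactly once. We redistribute these colours on $I$.

First, give each rare colour $\alpha\in D$ to $\alpha^*$. Next, give the vertices $w^*$, for $w\in S$, distinct non-rare colours from $D\cap L(w)\cap L(w^*)$. This is possible because each of these sets contains at least $|I|-4\sigma\ge2\sigma$ non-rare colours.

Let $I'$ and $D'$ be the remaining vertices of $I$ and colours of $D$. Then
$$|I'|=|D'|\ge|Q|-|K|\ge n-6\sigma,$$
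and no colour of $D'$ is rare. Suppose that $Y\subseteq I'$ violates Hall's condition for colouring from $D'$. Then $|Y|>|D'|-\sigma\ge n/2$, so every colour of $D'$ belongs to $L(Y)$, which is a contradiction. Hence the redistribution can be completed.

Finally, give each $w\in S$ the colour of its non-neighbour $w^*$. This is an $L$-colouring of $H$, a contradiction. ∎

## 5. Upper bounds

**Proposition 10.** *Let $t\ge Cs\log(s+1)$, and suppose that $f(s,t)\ge s+t+k$ for an integer $k\ge0$. Then there is an integer $q\ge1$ such that*
$$q+k\le s-1\qquad\text{and}\qquad\varphi(q,q+k)\le1.1\,s/t.$$

*Proof.* Choose a $K_{s,t}$-minor-free graph $G$ with as few vertices as possible that is not colourable from some lists of size $s+t+k-1$. Its minimum degree is at least $s+t+k-1\ge t$. Take $A,B$ from Proposition 6, and write $d_B(v)=|N(v)\cap B|$.

Colour $G-A$, and delete from the list of each $v\in A$ the colours of its neighbours in $B$. The resulting lists satisfy
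$$|L(v)|\ge s+t+k-1-d_B(v)\ge t.$$
Let $H$ be a minimal induced subgraph of $G[A]$ that is not $L$-colourable, and let $n=|V(H)|$. By minimality, $n-1\ge\deg_H(v)\ge|L(v)|$ for all $v\in V(H)$. Thus $t<n<1.01t$. Lemma 9, with $\sigma=n-t$, gives a set $U$ of at least $0.95t\ge s$ universal vertices of $H$.

Since $H$ does not contain $K_{s,t}$, the integer $q=s+t-n$ is positive. Every $v\in U$ satisfies
$$d_B(v)\ge s+t+k-1-(n-1)=q+k.$$
In particular, $q+k\le s-1$.

Pad $B$ with dummy elements to size $s-1$, and take a uniformly random equitable partition into $q$ parts. Call $v\in U$ *good* if it has a neighbour in every part. Since $\varphi(q,d)$ is nondecreasing in $d$, each $v\in U$ is good with probability at least $\varphi(q,q+k)$.

No partition has $s$ good vertices. Otherwise, these vertices would form one side of a model of $K_{s,t}$ in $G^+[A\cup B]$. The other side would consist of the remaining $n-s=t-q$ vertices of $H$ and the $q$ parts with their dummy elements removed.

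Taking expectations gives $0.95\,t\,\varphi(q,q+k)\le s-1$. ∎

**Proof of Theorem 3.** The conclusion of Proposition 10 is impossible for $k=s-1$. Hence $f(s,t)\le2s+t-2$.

Now let $G$ be a $K_{s,t}$-minor-free graph with $\chi(G)\ge s+t$ and as few vertices as possible. Its minimum degree is at least $t$, so Proposition 6 applies. By minimality, $G^+-A$ is $(s+t-1)$-colourable.

Suppose that $G^+[A\cup B]$ is not $(s+t-1)$-colourable. A minimal induced subgraph with this property has $n$ vertices, where $s+t\le n\le1.02t$. By Lemma 9 with $\sigma=n-t$, it has at least $s$ universal vertices. It therefore contains $K_{s,t}$, a contradiction.

So both graphs are $(s+t-1)$-colourable. After permuting colours, the two colourings agree on the clique $B$ and together colour $G$, a contradiction. ∎

**Proof of Theorem 1(b).** By part (a), only the upper bound remains. Fix $0<\xi<1/2$ and put $\rho=\log\log R/\log R$. Suppose that $R$ is large in terms of $\xi$ and that
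$$f(s,t)\ge2s+t-(1-\xi)\rho s.$$
Apply Proposition 10 with $k=f(s,t)-s-t$, and put $y=b-q-k\ge0$. Then $q+y\le(1-\xi)\rho s$. For large $R$, it follows that $y\le\rho b$ and that every part of an equitable $q$-partition of a $b$-set has size at least $(1+\xi)/\rho$.

Let $Y$ contain each element of the $b$-set independently with probability $2\rho$. A given part lies in $Y$ with probability at most
$$(2\rho)^{(1+\xi)/\rho}\le R^{-1-\xi/2}.$$
These events are independent for different parts. So $Y$ contains no part with probability at least
$$\exp(-2sR^{-1-\xi/2})=t^{-2R^{-\xi/2}}.$$

On the other hand, $\Pr(|Y|<y)\le e^{-\rho b/4}\le1/t$, since $\rho R\to\infty$. Conditional on $|Y|=y'\ge y$, the probability that $Y$ contains no part is $\varphi(q,b-y')\le\varphi(q,q+k)$. Therefore
$$t^{-2R^{-\xi/2}}\le\varphi(q,q+k)+1/t\le2s/t.$$

If $t\ge s^2$, the left side is at least $t^{-1/4}$ and the right side is at most $2t^{-1/2}$. If $t<s^2$, then $R\ge s/(2\log s)$, so the left side tends to $1$, while the right side is at most $1/2$. Both cases are impossible for large $R$. ∎

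## 6. The exponential range

**Lemma 11.** *Let $1\le q\le b$ and $0\le d\le b$.*

*(a) A uniformly random $d$-subset of a $b$-set meets each of $q$ given disjoint nonempty sets with probability at most $\varphi(q,d)$.*

*(b) If $d\ge q$, then $\varphi(q,d)\ge\binom bd^{-1}$ and $\varphi(q,d)\ge\binom bq^{-1}$.*

*(c) If $0\le h\le d$, then $\varphi(q,d-h)\le\varphi(q,d)^{1+h/b}$.*

*(d) With $j=\min(q,b-q)$, we have $\varphi(q,q)\ge2^j/\binom bj$.*

*Proof.* (a) Enlarge the given sets to a partition. Suppose that two parts have sizes $x\ge y+2$. Condition on the portion of the random set outside these two parts, and let $i$ be the number of elements still to be chosen. For $i\ge1$, the number of choices meeting both parts is
$$\binom{x+y}i-\binom xi-\binom yi.$$
This does not decrease when $(x,y)$ is replaced by $(x-1,y+1)$. Repeating this step leads to an equitable partition.

(b) At least one $d$-set meets all the parts. Also $\varphi(q,d)\ge\varphi(q,q)\ge\binom bq^{-1}$.

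(c) We use a theorem of Bollobás and Thomason [2]. If a family of subsets of a finite set is closed under taking subsets and contains a proportion $P_i$ of the $i$-sets, then $P_i^{1/i}$ is nonincreasing for $i\ge1$. Apply this to the family of sets containing no part, for which $P_i=\varphi(q,b-i)$. For $d<b$ it gives $\varphi(q,d-h)\le\varphi(q,d)^{1+h/(b-d)}$, which suffices. The case $d=b$ is trivial.

(d) We have $\varphi(q,q)=b_1\cdots b_q/\binom bq$, and $j$ of the parts have size at least two. ∎

The base $3/2$ in Theorem 2 comes from the identity
$$2^{-j}\binom bj=(3/2)^b\,\Pr\big(\mathrm{Bin}(b,1/3)=j\big). \tag{2}$$
By Stirling's formula, both the maximum of this probability over $j$ and its value at $j=\lfloor b/3\rfloor$ are
$$(1+o(1))\,\frac{3}{2\sqrt{\pi b}}. \tag{3}$$

Let $H(q,d)$ be the random graph consisting of cliques $A,B$ as in (1), in which each vertex of $A$ independently chooses a uniformly random $d$-subset of $B$ as its neighbourhood in $B$. "With high probability" means with probability tending to $1$ as $s\to\infty$, uniformly in $t,q,d$.

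**Lemma 12.** *For $\eta>0$ and $0<\gamma<1$, there is $\theta\in(0,1/10]$ with the following property. If $t\ge e^{\eta s}$ and $d\le(1-\gamma)b$, then with high probability $H(q,d)$ satisfies:*

$(*)$ *In every model of $K_{s,t}$, each member of $\mathcal Z_1$ contained in $B$ has more than $\theta s$ vertices.*

*Proof.* Choose $0<\theta\le\min(1/10,\gamma/4)$ with $(\gamma/2)^\theta\ge e^{-\eta/2}$. Let $Y\subseteq B$ have size at most $\theta s$. A given vertex of $A$ has no neighbour in $Y$ with probability
$$\prod_{0\le i<|Y|}\frac{b-d-i}{b-i}\ge(\gamma/2)^{\theta s}\ge t^{-1/2}.$$
We have $|A|\ge t$, and $\sqrt t\ge6s$ for large $s$. So with probability at least $1-2^se^{-\sqrt t/8}$, every such $Y$ is nonadjacent to at least $3s$ vertices of $A$.

By (M2), in any model more than $t-2s$ vertices of $A$ are singleton members of $\mathcal Z_2$. Fewer than $3s$ vertices of $A$ remain. Hence each such $Y$ is nonadjacent to some member of $\mathcal Z_2$, and cannot belong to $\mathcal Z_1$. ∎

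For large $s$, property $(*)$ implies that $p_1\le1/\theta$ and that all singletons of $\mathcal Z_1$ lie in $A$.

**Proof of Theorem 2.** *Upper bound.* Suppose that $t\ge Cs\log(s+1)$ and $f(s,t)\ge s+t$. Proposition 10 with $k=0$, Lemma 11(d) and (2) give
$$t\le1.1\,s\,(3/2)^{s-1}\max_j\Pr\big(\mathrm{Bin}(b,1/3)=j\big).$$
This bounds $t$ for every fixed $s$. For large $s$, (3) shows that the right side is less than $\sqrt s\,(3/2)^s$. Also $\sqrt s\,(3/2)^s\ge Cs\log(s+1)$ for large $s$. This proves both assertions of equality.

*Lower bound.* By Theorem 1(a), there is an absolute constant $\eta>0$ such that $f(s,t)\ge s+t$ whenever $2\le s\le t\le e^{\eta s}$. So assume that $e^{\eta s}\le t\le(3/2)^s$.

Put $j=\lfloor b/3\rfloor$ and $q=b-j$, and take $\theta$ from Lemma 12 with $\gamma=1/4$. By Lemma 5, it suffices to show that $H(q,q)$ is $K_{s,t}$-minor-free with positive probability.

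Let $\mathcal Y$ be a family of $r\le q$ disjoint nonempty subsets of $B$ that leaves $u$ vertices of $B$ uncovered. Since $|Y|\le2^{|Y|-1}$, the number of $q$-sets meeting all members of $\mathcal Y$ is at most
$$b^{q-r}\prod_{Y\in\mathcal Y}|Y|\le b^{q-r}\,2^{b-u-r}=2^{j-u}(2b)^{q-r}.$$
Let $N_{\mathcal Y}$ be the number of vertices of $A$ adjacent to all members of $\mathcal Y$. This variable is binomial. By (2), (3) and $|A|\le2(3/2)^s$, for large $s$ we have
$$\mathbb EN_{\mathcal Y}\le4\sqrt s\;2^{-u}(2b)^{q-r}.$$
We claim that, with high probability, all such families satisfy:

- **(I)** if $r=q$, then $N_{\mathcal Y}<0.9s$;
- **(II)** if $r\ge q-1/\theta$ and $u\ge\theta s$, then $N_{\mathcal Y}<s/2$.

For (I), a family is specified by choosing one vertex from each member and then placing the other $j$ vertices. So there are at most $\binom bq(q+1)^j\le2^ss^{s/3}$ families. Each violates (I) with probability at most
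$$\Big(\frac{4e\sqrt s}{0.9s}\Big)^{0.9s}=2^{O(s)}s^{-0.45s}.$$
For (II), there are at most $s^s$ families. Each has $\mathbb EN_{\mathcal Y}\le2^{-\theta s/2}$ for large $s$, and so violates (II) with probability at most $2^{-\theta s^2/4}$. Union bounds prove the claim.

Fix an outcome satisfying $(*)$, (I) and (II), and suppose that it contains a model of $K_{s,t}$. Let $\mathcal Y$ consist of the members of $\mathcal Z_2$ contained in $B$. By (M1) and $(*)$, its size satisfies $r=p_2\ge q-1/\theta$.

By (M2) and $(*)$, the side $\mathcal Z_1$ has more than $q\ge s/2$ singletons in $A$. Each is adjacent to all members of $\mathcal Y$ and has only $q$ neighbours in $B$. Hence $r\le q$ and $N_{\mathcal Y}\ge s/2$, so (II) gives $u<\theta s$.

Now $(*)$ forces $p_1=0$. By (M1), it follows that $r=q$ and that every branch set contained in $A$ is a singleton. At most $u$ members of $\mathcal Z_1$ meet $B$. Therefore $N_{\mathcal Y}\ge s-u\ge0.9s$, contradicting (I). ∎

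**Proof of Theorem 4.** Write $g=g(s,t)$. If $q\le d$ and $\varphi(q,d)\le1/t$, then Lemma 11(b) gives $\binom bq,\binom bd\ge e^{\eta s}$. Hence there is $\gamma=\gamma(\eta)\in(0,1/2)$ such that every such pair satisfies
$$\gamma b\le q\le d\le(1-\gamma)b. \tag{4}$$
In particular, $g\le(1-\gamma)s$.

*Upper bound.* Let $k=f(s,t)-s-t$ and $h=\lceil(4/\eta)\log s\rceil$. We show that $k\le g+h$, and may assume that $k\ge h$. For large $s$, Proposition 10 applies and gives $q$ with
$$\varphi(q,q+k)\le2s/t\le e^{-\eta s/2}.$$
By Lemma 11(c),
$$\varphi(q,q+k-h)\le(2s/t)\,e^{-\eta h/2}\le1/t.$$
Thus $g\ge k-h$.

*Lower bound.* Take $\theta=\theta(\eta,\gamma)$ from Lemma 12. Put $a=\lceil1/\theta\rceil$, and now let $h=\lceil3\log s/(\eta\gamma)\rceil$. If $g\le a+h$, the trivial bound $f(s,t)\ge s+t-1$ suffices. Otherwise, choose a pair $(q,d)$ attaining $g$ and consider $H(q+a,d-h)$. By Lemma 11(c),
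$$\varphi(q,d-h)\le t^{-1}e^{-\eta h}\le s^{-3/\gamma}/t.$$

There are at most $s^s$ families of $q$ disjoint nonempty subsets of $B$. By Lemma 11(a) and (4), the probability that some $q$ vertices of $A$ are adjacent to all members of one such family is at most
$$s^s\big(2t\,\varphi(q,d-h)\big)^q\le s^s\,2^s\,s^{-3b}=o(1).$$
Fix an outcome in which this does not happen and $(*)$ holds.

In a model of $K_{s,t}$, (M1) would give $p_2\ge q+a-p_1\ge q$. By (M2) and $(*)$, the side $\mathcal Z_1$ would have more than $q$ singletons in $A$, each adjacent to these $p_2$ subsets of $B$. We have excluded this, so the graph is $K_{s,t}$-minor-free. Lemma 5 gives
$$f(s,t)\ge(s+t-q-a)+(d-h)=s+t+g-O_\eta(\log s).\qquad∎$$
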